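\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dom}{\mathrm{dom}}
\newcommand{\bb}{\mathbb}
\newcommand{\ra}{\rightarrow}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\intr}{\mathrm{int}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}

\title[The injective dimension of $c_0$]{Binary strings, almost disjoint
families, and the injective dimension of $c_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
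  Lambie-Hanson and Schrittesser recently showed that the Continuum
  Hypothesis implies that the Banach space $c_0$ has injective dimension at
  least 3. We give a short, self-contained proof. Its combinatorial part
  needs no set-theoretic hypothesis, and it answers a question of theirs by
  producing in $\ZFC$ an almost disjoint family of size $2^{\aleph_1}$ on
  $\beta\bb{N} \setminus \bb{N}$. By a separate argument, we show that the
  injective dimension of $c_0$ is infinite under the Generalized Continuum
  Hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

A classical way to see that a Banach space is not injective is to show that
it contains $c_0(\Gamma)$ but is too small to contain $\ell_\infty(\Gamma)$.
Lambie-Hanson and Schrittesser \cite{lhs} used this method to obtain a new
lower bound on the injective dimension of $c_0$. The main purpose of this
article is to give a simpler proof of their theorem.

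We first recall the terminology, for which \cite{separably_injective} and
\cite{homological} are general references. A Banach space $E$ is
\emph{injective} if every operator into $E$ from a subspace of a Banach space
$Y$ extends to all of $Y$. The spaces $\ell_\infty(\Gamma)$ are injective,
and a Banach space of density at most $\kappa$ embeds isometrically in
$\ell_\infty(\kappa)$. Starting from a Banach space $X_0 = X$, we can thus
repeatedly embed $X_n$ in an injective space $I_n$ and put
\[
  X_{n+1} = I_n/X_n.
\]
The \emph{injective dimension} $\id(X)$ is the least $n$ for which $X_n$ is
injective, or $\infty$ if there is none. It does not depend on the choices
made \cite{homological}. If $X_n$ is injective, then it is complemented in
$I_n$, so $X_{n+1}$ is injective too. Hence $\id(X) > n$ exactly when $X_n$
is not injective.

The inequality $\id(c_0) \geq 1$ goes back to Phillips \cite{phillips} and
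Sobczyk \cite{sobczyk}, and $\id(c_0) \geq 2$ to Amir \cite{amir}. The main
theorem of \cite{lhs} is the following.

\begin{thma}
  The Continuum Hypothesis $(\CH)$ implies that $\id(c_0) \geq 3$.
\end{thma}

Our proof uses only the consequence $2^{2^{\aleph_0}} < 2^{2^{\aleph_1}}$ of
$\CH$. Its outline is the one devised in \cite{lhs}, which in turn builds on
work of Rosenthal \cite{rosenthal}. One labels a tree of height $\omega_1$
with clopen subsets of $\bb{N}^* = \beta\bb{N} \setminus \bb{N}$, so that the
unions along any two branches have clopen intersection, and then applies the
method above to the characteristic functions of these unions.

Most of the work in \cite{lhs} lies in labeling the tree. This is done by a
recursion of length $2^{\aleph_0}$ which uses $\mathfrak{b} = 2^{\aleph_0}$
to control the intersection of each new label with all earlier ones. The
recursion also runs through all infinite subsets of $\bb{N}$, with five
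cases, to make the unions regular open. Two observations remove both tasks.
First, once two finite binary strings have split, extending them does not
change their common part. If we describe each label by a sequence of such
strings, then it can be chosen by looking only at its predecessors, and the
intersections are automatically correct. Second, the unions need not be
regular open. It is enough that their closures are not open, and for our
labels this can be checked directly.

The resulting construction takes place in $\ZFC$. It therefore also removes
the hypothesis $\mathfrak{b} = 2^{\aleph_0}$ from \cite[Theorem C]{lhs} and
answers the first part of \cite[Question 4.3]{lhs} (see Definition
\ref{def: ad} for the terminology).

\begin{thmb}
  The space $\bb{N}^*$ carries an almost disjoint family of cardinality
  $2^{\aleph_1}$.
\end{thmb}

The question behind \cite{lhs} is whether $\id(c_0) = \infty$. As a
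supplement, we show that this is at least consistent. The argument is not
needed for Theorems A and B.

\begin{thmc}
  If $2^{\aleph_n} = \aleph_{n+1}$ for all $n < \omega$, then
  $\id(c_0) = \infty$.
\end{thmc}

Section \ref{section: criterion} contains the functional analysis needed for
Theorem A, with full proofs. Section \ref{section: n-star} contains the
construction and completes the proofs of Theorems A and B. Theorem C is proved
in Section \ref{section: higher}, and Section \ref{section: questions} records
what is left open.

\subsection{Notation}

Banach spaces are real, and operators are bounded and linear. The unit vectors
of $\ell_\infty(\Gamma)$ are denoted by $e_\gamma$. For $A \subseteq \Gamma$,
we identify $\ell_\infty(A)$ with the space of functions in
$\ell_\infty(\Gamma)$ that vanish off $A$.

``Almost all'' means ``all but finitely many'', and $\subseteq^*$ and $=^*$
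denote inclusion and equality modulo finite sets. If $N$ is a countably
infinite set and $y \subseteq N$, then $y^*$ is the set of nonprincipal
ultrafilters on $N$ that contain $y$. The map $y \mapsto y^*$ identifies
$\mathcal{P}(N)/\mathrm{fin}$ with the algebra of clopen subsets of
$N^* \cong \bb{N}^*$, and these sets form a base. For sequences,
$s \subseteq t$ means that $s$ is an initial segment of $t$, and $s^\frown i$
is $s$ followed by $i$.

\section{Almost disjoint families and injectivity} \label{section: criterion}

The following notion was introduced in \cite[Definition 2.1]{lhs}.

\begin{definition} \label{def: ad}
  An \emph{almost disjoint family} on a topological space is a collection of
  noncompact regular open sets, any two of which have compact intersection.
\end{definition}

The link with injectivity comes from a theorem of Rosenthal \cite{rosenthal}.
For completeness we include a proof, which uses Kupka's partition argument
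\cite{kupka} (cf.\ also \cite{drewnowski}).

\begin{theorem}[Rosenthal] \label{thm: rosenthal}
  Let $\Gamma$ be an infinite set, $E$ a Banach space, and
  $S : \ell_\infty(\Gamma) \ra E$ an operator with
  $\inf_{\gamma} \|Se_\gamma\| > 0$. Then $S$ is an isomorphic embedding on
  $\ell_\infty(A)$ for some $A \subseteq \Gamma$ with $|A| = |\Gamma|$.
\end{theorem}

\begin{proof}
  After rescaling $S$, choose norm-one functionals $\phi_\gamma$ on $E$ with
  $\phi_\gamma(Se_\gamma) \geq 2$. Let $\mu_\gamma(A)$ be the norm of
  $\phi_\gamma \circ S$ on $\ell_\infty(A)$. Then $\mu_\gamma$ is finitely
  additive and bounded by $\|S\|$. It suffices to find $A$ of size $|\Gamma|$
  with $\mu_\gamma(A \setminus \{\gamma\}) \leq 1$ for all $\gamma \in A$,
  since every $h \in \ell_\infty(A)$ then satisfies
  $\|Sh\| \geq \sup_{\gamma \in A} (2|h(\gamma)| - \|h\|) = \|h\|$.

  Suppose that there is no such set. Partition $\Gamma_0 = \Gamma$ into
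  $|\Gamma|$ pieces of size $|\Gamma|$, and pick from each piece $A$ a point
  $\gamma$ with $\mu_\gamma(A \setminus \{\gamma\}) > 1$. These points form a
  set $\Gamma_1$ of size $|\Gamma|$, and
  $\mu_\gamma(\Gamma_0 \setminus \Gamma_1) > 1$ for all $\gamma \in \Gamma_1$.
  Repeat this inside $\Gamma_1$ to get $\Gamma_2$, and so on. For
  $\gamma \in \Gamma_n$ we have $\mu_\gamma(\Gamma) \geq n$, which is
  impossible when $n > \|S\|$.
\end{proof}

If $D$ is dense in a compact Hausdorff space $K$, then restriction to $D$
identifies $C(K)$ with a closed subspace of $\ell_\infty(D)$. The next
proposition is a version of \cite[Theorem B]{lhs} in which the open sets are
not assumed to be regular.

\begin{proposition} \label{prop: criterion}
  Let $D$ be an infinite dense subset of a compact Hausdorff space $K$, and
  let $\langle U_\gamma \mid \gamma \in \Gamma \rangle$ be open subsets of $K$
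  such that
  \begin{enumerate}
    \item $U_\gamma \cap U_\delta$ is clopen whenever $\gamma \neq \delta$;
    \item none of the sets $\cl(U_\gamma)$ is open.
  \end{enumerate}
  If $2^{|\Gamma|} > 2^{|D|}$, then $Q = \ell_\infty(D)/C(K)$ is not
  injective.
\end{proposition}

\begin{proof}
  For $W \subseteq K$, let $[W] \in Q$ be the class of the characteristic
  function of $W \cap D$. Given distinct $\gamma_1, \dots, \gamma_k$, the sets
  $W_i = U_{\gamma_i} \setminus \bigcup_{j < i} U_{\gamma_j}$ are pairwise
  disjoint. By (1), the set removed from $U_{\gamma_i}$ is clopen, so
  $[W_i] = [U_{\gamma_i}]$. Hence
  $\| \sum_i r_i [U_{\gamma_i}] \| \leq \max_i |r_i|$ for all reals $r_i$, and
  $e_\gamma \mapsto [U_\gamma]$ defines an operator $c_0(\Gamma) \ra Q$.

  Given $\gamma$, use (2) to pick a point $p$ of $\cl(U_\gamma)$ that is not
  in its interior. Every neighborhood of $p$ meets both of the open sets
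  $U_\gamma$ and $K \setminus \cl(U_\gamma)$, and so contains points of $D$
  from each. Thus, if $\varphi \in C(K)$ is within $r$ of the characteristic
  function of $U_\gamma$ on $D$, then $|\varphi(p) - 1| \leq r$ and
  $|\varphi(p)| \leq r$. It follows that $\|[U_\gamma]\| \geq 1/2$.

  If $Q$ were injective, our operator would extend to $\ell_\infty(\Gamma)$,
  and Theorem \ref{thm: rosenthal} would give
  $2^{|\Gamma|} \leq |Q| \leq 2^{|D|}$.
\end{proof}

\section{A family on $\bb{N}^*$ from binary strings} \label{section: n-star}

Theorems A and B both follow from the next result, which is proved in $\ZFC$.

\begin{theorem} \label{thm: family}
  There are open sets $U_f \subseteq \bb{N}^*$, for $f \in {^{\omega_1}}2$,
  such that $U_f \cap U_g$ is clopen whenever $f \neq g$ and none of the sets
  $\cl(U_f)$ is open.
\end{theorem}

To obtain Theorem B, one simply regularizes these sets.

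\begin{proof}[Proof of Theorem B]
  The set $V_f = \intr(\cl(U_f))$ is regular open. It is not compact, since
  its closure $\cl(U_f)$ is not open. On open sets, the operation
  $U \mapsto \intr(\cl(U))$ preserves finite intersections, so for $f \neq g$
  the set $V_f \cap V_g = U_f \cap U_g$ is compact. In particular, the sets
  $V_f$ are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: family}]
  Let $T = {^{<\omega}}2$ be the set of finite binary strings. For
  $t, u : \omega \ra T$, write $t \leq^* u$ if $t(n) \subseteq u(n)$ for
  almost all $n$. Every sequence $u_0 \leq^* u_1 \leq^* \cdots$ has an upper
  bound $u$, by the usual diagonal argument: let $u(n) = u_k(n)$ for the
  largest $k \leq n$ such that $u_0(n) \subseteq \dots \subseteq u_k(n)$, and
  note that this $k$ tends to infinity with $n$.

  We can therefore define an order-preserving map $\sigma \mapsto t_\sigma$
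  from $({^{<\omega_1}}2, \subseteq)$ to $({^\omega}T, \leq^*)$ by recursion
  on the length of $\sigma$:
  \begin{itemize}
    \item $t_\emptyset(n) = \emptyset$ for all $n$;
    \item $t_{\sigma^\frown i}(n) = t_\sigma(n)^\frown i$ for all $n$ and
    $i < 2$;
    \item if $\sigma$ has limit length, then $t_\sigma$ is any upper bound of
    the countable chain $\{t_\rho \mid \rho \subsetneq \sigma\}$.
  \end{itemize}
  We work with the countable set $N = \omega \times T$ in place of $\bb{N}$,
  and call $y \cap (\{n\} \times T)$ the $n$th \emph{column} of
  $y \subseteq N$. Put
  \[
    x_\sigma = \{(n,s) \in N \mid s \subseteq t_\sigma(n)\}
    \qquad \text{and} \qquad
    U_f = \bigcup_{\eta < \omega_1} x_{f \restriction \eta}^*.
  \]
  All columns of $x_\sigma$ are finite and nonempty. In particular,
  $\sigma \subseteq \tau$ implies $x_\sigma \subseteq^* x_\tau$, so $U_f$ is
  an increasing union of nonempty clopen sets.

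  \begin{claim}
    If $f \neq g$, then $U_f \cap U_g = x_\sigma^*$, where $\sigma$ is the
    longest common initial segment of $f$ and $g$.
  \end{claim}

  \begin{proof}
    Let $\dom(\sigma) < \eta < \omega_1$. For almost all $n$, one of the
    strings $t_{f \restriction \eta}(n)$ and $t_{g \restriction \eta}(n)$
    extends $t_\sigma(n)^\frown 0$ and the other extends
    $t_\sigma(n)^\frown 1$, so their common initial segments are exactly those
    of $t_\sigma(n)$. As the remaining columns are finite,
    $x_{f \restriction \eta} \cap x_{g \restriction \eta} =^* x_\sigma$. The
    claim follows, since both unions are increasing.
  \end{proof}

  \begin{claim}
    For every $f$, the set $\cl(U_f)$ is not open.
  \end{claim}

  \begin{proof}
    Otherwise $\cl(U_f) = y^*$ for some infinite $y \subseteq N$, and
    $x_{f \restriction \eta} \subseteq^* y$ for all $\eta$. We find an
    infinite $z \subseteq y$ that has finite intersection with every
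    $x_{f \restriction \eta}$. This is a contradiction, because $z^*$ is then
    a nonempty open subset of $\cl(U_f)$ that misses $U_f$.

    If $y$ has an infinite column, let $z$ be that column. If not, form $z$ by
    choosing, from each of the infinitely many nonempty columns of $y$, one
    point $(n,s)$ with $s$ as long as possible. Fix $\eta$. Since
    $x_{f \restriction (\eta+1)} \subseteq^* y$, we have
    $(n, t_{f \restriction \eta}(n)^\frown f(\eta)) \in y$ for almost all $n$.
    For these $n$, the chosen string $s$ is longer than
    $t_{f \restriction \eta}(n)$, so $(n,s) \notin x_{f \restriction \eta}$.
  \end{proof}

  The two claims prove the theorem.
\end{proof}

\begin{proof}[Proof of Theorem A]
  Choosing a point from each nonempty clopen set gives an infinite dense
  $D \subseteq \bb{N}^*$ with $|D| \leq 2^{\aleph_0}$. Under $\CH$, we have
  $2^{|D|} \leq 2^{\aleph_1} < 2^{2^{\aleph_1}}$, so Theorem
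  \ref{thm: family} and Proposition \ref{prop: criterion} show that
  $\ell_\infty(D)/C(\bb{N}^*)$ is not injective. Starting from $X_0 = c_0$,
  we may take $X_1 = \ell_\infty/c_0 \cong C(\bb{N}^*)$ and
  $X_2 = \ell_\infty(D)/C(\bb{N}^*)$. Hence $\id(c_0) \geq 3$.
\end{proof}

\section{Higher dimensions} \label{section: higher}

We turn to Theorem C. Throughout this section, $\kappa$ is an infinite regular
cardinal. Let $B_\kappa$ be the closure in $\ell_\infty(\kappa)$ of the
functions whose support has size less than $\kappa$, so that $B_\omega = c_0$.
Call a Banach space $X$ \emph{$\kappa$-large} if there is an operator
$S : B_\kappa \ra X$ with $\inf_{\xi < \kappa} \|Se_\xi\| > 0$. We will carry
this property along an injective resolution, raising $\kappa$ at each step.

For $\kappa = \omega$, the following is a consequence of Parovi\v{c}enko's
theorem \cite{parovicenko}, and the proof adapts the standard proof of that
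theorem.

\begin{proposition} \label{prop: embedding}
  If $2^\kappa = \kappa^+$, then $B_{\kappa^+}$ embeds isometrically in
  $\ell_\infty(\kappa)/B_\kappa$.
\end{proposition}

\begin{proof}
  Let $\bb{A}$ be the Boolean algebra of bounded subsets of $\kappa^+$ and
  their complements, and let $\bb{B}$ be $\mathcal{P}(\kappa)$ modulo sets of
  size less than $\kappa$. It suffices to find a Boolean embedding
  $\Phi : \bb{A} \ra \bb{B}$. Indeed, $\Phi$ induces a linear isometry into
  $\ell_\infty(\kappa)/B_\kappa$ from the simple functions of bounded support
  on $\kappa^+$, and these are dense in $B_{\kappa^+}$. We use two well-known
  properties of $\bb{B}$.
  \begin{enumerate}
    \item There is a strictly increasing sequence
    $\langle a_\nu \mid \nu < \kappa^+ \rangle$ in $\bb{B}$ with $a_0 = 0$.
    To see this, diagonalize to get functions $g_\nu : \kappa \ra \kappa$,
    with $g_0 = 0$, each eventually strictly above each earlier one. Identify
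    $\kappa$ with $\kappa \times \kappa$, and let $a_\nu$ be the class of
    $\{(\xi,\zeta) \mid \zeta < g_\nu(\xi)\}$.
    \item If $l_i \leq u_j$ in $\bb{B}$ for all $i, j < \kappa$, then some $c$
    satisfies $l_i \leq c \leq u_j$ for all $i, j$. In terms of
    representatives, $c = \bigcup_{i < \kappa} (l_i \cap \bigcap_{j \leq i}
    u_j)$ works, because $\kappa$ is regular.
  \end{enumerate}
  We also use Sikorski's extension criterion (see \cite[\S 5]{koppelberg}): a
  homomorphism $\Phi$ on a subalgebra $\bb{A}'$ extends to the algebra
  generated by $\bb{A}' \cup \{b\}$, with value $c$ at $b$, provided that
  $\Phi(l) \leq c \leq \Phi(u)$ whenever $l, u \in \bb{A}'$ and
  $l \subseteq b \subseteq u$.

  Since $2^\kappa = \kappa^+$, we can list the bounded subsets of $\kappa^+$,
  with repetitions, as $\langle b_\nu \mid \nu < \kappa^+ \rangle$, where
  $b_\nu \subseteq [0,\nu)$. We define $\Phi$ by recursion, starting with the
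  two-element algebra, which contains $[0,0) = b_0 = \emptyset$. At stage
  $\nu > 0$, it has been defined on the algebra $\bb{A}_\nu$ generated by the
  sets $[0,\mu)$ and $b_\mu$ for $\mu < \nu$, with $\Phi([0,\mu)) = a_\mu$.
  Each element of $\bb{A}_\nu$, or its complement, is contained in $[0,\mu)$
  for some $\mu < \nu$. So the elements of $\bb{A}_\nu$ below $[0,\nu)$ have
  images below $a_\nu$, and the only element above $[0,\nu)$ is $\kappa^+$.
  We can thus extend $\Phi$ by setting $\Phi([0,\nu)) = a_\nu$. The domain
  still has size at most $\kappa$, so (2) lets us extend $\Phi$ to $b_\nu$ as
  well.

  In the end, $\Phi(\{\nu\}) = a_{\nu+1} \setminus a_\nu \neq 0$ for every
  $\nu$, so $\Phi$ is one-to-one.
\end{proof}

\begin{proposition} \label{prop: step}
  Suppose that $2^\kappa = \kappa^+$ and that $X$ is a $\kappa$-large closed
  subspace of $\ell_\infty(\kappa)$ of density at most $\kappa$. Then
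  $\ell_\infty(\kappa)/X$ is $\kappa^+$-large.
\end{proposition}

\begin{proof}
  By injectivity, an operator witnessing that $X$ is $\kappa$-large extends
  to an operator $S : \ell_\infty(\kappa) \ra \ell_\infty(\kappa)$ with
  $S[B_\kappa] \subseteq X$. By Theorem \ref{thm: rosenthal}, after
  restricting the domain to $\kappa$ many coordinates and reindexing, we may
  assume that $S$ is an isomorphic embedding. Consider the operators
  \[
    B_{\kappa^+} \xrightarrow{\ R\ } \ell_\infty(\kappa)/B_\kappa
    \xrightarrow{\ \bar{S}\ } \ell_\infty(\kappa)/X,
  \]
  where $R$ is given by Proposition \ref{prop: embedding} and $\bar{S}$ is
  induced by $S$. For $\nu < \kappa^+$, let $h_\nu \in \ell_\infty(\kappa)$
  represent $Re_\nu$. Then $\|h_\mu - h_\nu\| \geq 1$ for $\mu \neq \nu$, so
  the vectors $Sh_\nu$ are uniformly separated, and at most $\kappa$ of them
  lie in $X$. Hence there is $\varepsilon > 0$ such that
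  $\|\bar{S}Re_\nu\| \geq \varepsilon$ for $\kappa^+$ many $\nu$. Restricting
  $\bar{S}R$ to these coordinates and reindexing gives the required operator.
\end{proof}

\begin{proof}[Proof of Theorem C]
  The space $X_0 = c_0$ is $\aleph_0$-large and separable. Given an
  $\aleph_n$-large space $X_n$ of density at most $\aleph_n$, embed it in
  $\ell_\infty(\omega_n)$ and put $X_{n+1} = \ell_\infty(\omega_n)/X_n$. This
  space has density at most $2^{\aleph_n} = \aleph_{n+1}$, and it is
  $\aleph_{n+1}$-large by Proposition \ref{prop: step}.

  If some $X_n$ were injective, the operator $B_{\omega_n} \ra X_n$ would
  extend to $\ell_\infty(\omega_n)$. By Theorem \ref{thm: rosenthal}, $X_n$
  would then contain a copy of $\ell_\infty(\omega_n)$, whose density is
  $2^{\aleph_n} > \aleph_n$. So no $X_n$ is injective.
\end{proof}

\section{Open questions} \label{section: questions}

Theorem C shows that no finite upper bound on $\id(c_0)$ is provable in
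$\ZFC$, if $\ZFC$ is consistent. It does not settle whether $\ZFC$ proves
$\id(c_0) = \infty$, as asked in \cite[Question 4.1]{lhs}. Although Theorem
\ref{thm: family} needs no extra hypothesis, the final count in the proof of
Theorem A does, so even the following remains open.

\begin{question}
  Must $\id(c_0) \geq 3$ hold when $2^{2^{\aleph_0}} = 2^{2^{\aleph_1}}$?
\end{question}

Each step in the proof of Theorem C uses a new instance of
$2^\kappa = \kappa^+$. We do not know whether the first instance is enough.

\begin{question}
  Does $\CH$ imply that $\id(c_0) = \infty$?
\end{question}

\end{document}
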